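\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}

\title{\bfseries Reality of Finite Quantum Dilogarithms\\
and Cyclotomic Near--Group Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
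A finite quantum dilogarithm is a function $E$ on a finite abelian group which
satisfies a reflection formula and a pentagon relation. Its value $E(0)$ is one
of two real numbers of opposite sign. D.~Radchenko and C.~Wheeler asked whether
every such function is real or unitary.

We prove that every finite quantum dilogarithm with $E(0)>0$ is real. The case
$E(0)<0$ of the question is not decided here, but every solution of that sign is
a Galois conjugate of a real one. We then determine the groups which carry a
unitary solution with values in a cyclotomic field: they are $0$, $\Z/2$,
$(\Z/2)^2$ and $\Z/5$. For every other abelian group $G$, no unitary near--group
fusion category of type $G+|G|$ can be defined over a cyclotomic field.
\end{abstract}

\section*{Introduction}

In 2001, M.~Izumi \cite{Iz1} constructed fusion categories from a finite abelian
group $G$ and a solution of a system of polynomial equations. Their simple
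objects are the elements of $G$ and one further object $\rho$, which occurs $|G|$
times in $\rho\otimes\rho$. They are called near--group categories of type
$G+|G|$. D.~Evans and T.~Gannon \cite{EG} showed that every unitary category of
this type arises from Izumi's equations, and solved the equations for $|G|\le13$.
The theory was developed further in \cite{Iz2}. A.~Schopieray \cite{Sch} proved
that an elementary abelian $2$--group can only occur if its order is at most $4$.

In 2005, P.~Etingof, D.~Nikshych and V.~Ostrik \cite{ENO} asked whether every
fusion category over $\C$ can be defined over a cyclotomic field. This holds for
the categories coming from finite groups and from quantum groups at roots of
unity. S.~Morrison and N.~Snyder \cite{MS} gave a negative answer by explicit
computations in categories attached to the Haagerup and the extended Haagerup
subfactors. Such a computation treats one category at a time. It does not say what
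happens in a family, like the near--group categories, whose members have not been
classified.

In 2026, D.~Radchenko and C.~Wheeler \cite{RW} studied the algebraic form of these
equations, in which complex conjugation no longer appears. They called the
solutions \emph{finite quantum dilogarithms}, constructed solutions from real
quadratic fields, and deduced the algebraicity of Stark--Shintani invariants.
All their solutions satisfy $E(0)>0$ and are \emph{real}, which means that
$\ov{E(x)}=a(x)E(x)$ for the Gaussian $a$ entering the equations. Izumi's
solutions satisfy $E(0)<0$ and are \emph{unitary}, which means that $|E(x)|=1$ for
$x\ne0$. In \cite[Section 6]{RW} it is asked whether every solution is of one of
these two kinds.

In this paper, we answer this question for one of the two signs: every solution
with $E(0)>0$ is real. Nothing is assumed about the group or about the origin of
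the solution. We do not prove that every solution with $E(0)<0$ is unitary, so
that half of the question is not settled here. However, the Galois group
interchanges the two signs, and our theorem restricts all solutions. It shows that
the numbers $E(x)/E(-x)$ are real and positive in every embedding lying over one
fixed real place of $\Q(E(0)^2)$.

We use this to settle the cyclotomic question for the unitary near--group
categories of type $G+|G|$, apart from those on four small groups. If such a
category is defined over a cyclotomic field, then $G$ is $0$, $\Z/2$, $(\Z/2)^2$
or $\Z/5$. Each of these four groups does carry a unitary solution with cyclotomic
values.

The proofs are elementary. Parseval's formula turns the pentagon relation into a
convolution equation for the phases of $E$. If $E(0)>0$, the contribution of the
origin to this equation is so large that a maximum principle applies. The bound on
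the order of $G$ comes from comparing $\sum_x E(x)$ with a Gauss sum.

\subsubsection*{Plan of the paper}
In Section \ref{Gauss}, we recall a fact about Gauss sums. In Section
\ref{Dilog}, finite quantum dilogarithms are defined, and we describe their
Fourier transforms and their Galois conjugates. Section \ref{Near} explains how
they arise from near--group categories. The main results are stated and proved in
Section \ref{Main}, using two technical propositions. These are proved in Sections
\ref{Phase} and \ref{Even}. The material of Sections \ref{Gauss} to \ref{Near} is
preparatory; the equations are those of \cite{Iz1,EG,Iz2}.

\section{Gauss sums}\label{Gauss}

Throughout, $G$ is a finite abelian group of order $n$, and $N:=\sqrt n>0$.
We write $\delta_x=1$ if $x=0$ and $\delta_x=0$ otherwise.

A \emph{Gaussian} on $G$ is a function $a:G\to\C$ with $|a(x)|=1$ and
$a(-x)=a(x)$, such that
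\[
\pr xy:=\frac{a(x)\,a(y)}{a(x+y)}
\]
is a non--degenerate bicharacter. Then $a(0)=1$ and $a(x)^2=\pr x{-x}$. In
particular, the values of $a$ are roots of unity. For $F:G\to\C$ we put
\[
\hat F(x):=\frac1N\sum_{y}\ov{\pr xy}\,F(y),\qquad F^*(x):=a(x)F(-x).
\]
Note that no complex conjugation is involved in $F^*$. The normalized Gauss sum is
\[
\gamma:=\frac1N\sum_x\ov{a(x)}.
\]
The following is well--known.

\begin{lemma}\label{cube}
If $F\neq0$ and $\hat F=cF^*$ for some $c\in\C$, then $|c|=1$ and $c^3=\gamma$.
\end{lemma}

\begin{proof}
The matrix $R(x,y):=N^{-1}\ov{a(x)}\pr xy$ is unitary, and the assumption says
that $RF=cF$. Hence $|c|=1$. Since
$\ov{a(y)}\pr y{x+z}=a(x+z)\ov{a(x+y+z)}$, we have
\[
R^2(x,z)=\frac{\ov{a(x)}}n\sum_y\ov{a(y)}\pr y{x+z}
=\frac\gamma N\,\ov{a(x)}\,a(x+z)=\gamma\,\ov{R(z,x)}.
\]
Therefore $R^3$ is $\gamma$ times the identity.
\end{proof}

\section{Finite quantum dilogarithms}\label{Dilog}

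In this section, we give the definition and prove two formal properties.
Conventions differ in the literature; our normalization is the one which comes
from Izumi's equations.

\subsection{Definition}

Fix a Gaussian $a$ on $G$. For a function $E:G\to\C$, let $e:=E(0)$ and
\[
T(y,w):=\frac1N\sum_xE(x+y)\,E^*(x)\,\pr wx .
\]
We call $E$ a \emph{finite quantum dilogarithm} if it satisfies the reflection
formula
\begin{equation}\label{refl}
E(x)E^*(x)=1+Ne\,\delta_x\qquad\text{for all }x\in G
\end{equation}
and the pentagon relation
\begin{equation}\label{pent}
T(y,w)=E(y)\,E(w)\,E^*(y+w)\qquad\text{for all }(y,w)\ne(0,0).
\end{equation}

For $x=0$, Equation \eqref{refl} reads $e^2=1+Ne$. So $e$ is real and non--zero,
and $E$ vanishes nowhere. We call $E$ \emph{positive} or \emph{negative} according
to the sign of $e$. If $E$ is positive, then $e=N+1/e>N$, hence
\begin{equation}\label{large}
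e^2>n+1 .
\end{equation}
If $E$ is negative, then $e^2<1$. In both cases $e^2+e^{-2}=n+2$. Therefore
\[
K:=\Q(e^2)=\Q\bigl(\sqrt{n(n+4)}\bigr),
\]
which is a real quadratic field because $(n+1)^2<n(n+4)<(n+2)^2$.

We say that $E$ is
\begin{itemize}
\item \emph{real} if $\ov{E(x)}=a(x)E(x)$ for all $x$,
\item \emph{unitary} if it is negative and $|E(x)|=1$ for all $x\neq0$,
\item \emph{even} if $E(-x)=E(x)$ for all $x$.
\end{itemize}
For $x\ne0$ we put
\begin{equation}\label{u}
u(x):=\frac{E(x)}{E(-x)}=a(x)E(x)^2,
\end{equation}
where the second equality follows from \eqref{refl}. If $E$ is real, then
$u(x)=|E(x)|^2$.

\begin{example}\label{examples}
Izumi \cite{Iz1} found unitary solutions on $0$, $\Z/2$ and $(\Z/2)^2$. They are
even, since $-x=x$ in these groups. He also found the even unitary solution on
$\Z/5$ given by
\[
a(x)=\zeta^{2x^2},\qquad E(0)=\frac{\sqrt5-3}2,\qquad
E(\pm1)=\zeta^{-1},\qquad E(\pm2)=\zeta,
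\]
where $\zeta=\exp(2\pi i/5)$.
\end{example}

\subsection{Fourier transform}

\begin{lemma}\label{fourier}
Let $E$ be a finite quantum dilogarithm. Then $\hat E=cE^*$ for some $c\in\C$. In
particular,
\begin{equation}\label{sums}
|c|=1,\qquad \sum_{x\ne0}E(x)=e\,(Nc-1),\qquad \sum_{x\neq0}\ov{a(x)}=Nc^3-1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $F(z):=N^{-1}\sum_xE^*(x)\pr zx$. From the definition of $T$ we get
\[
\frac1N\sum_y\ov{\pr vy}\,T(y,w)=\hat E(v)\,F(v+w).
\]
We claim that the left hand side equals $E^*(v)E(v+w)$ for all $v$ and $w$.

Suppose $w\ne0$. We apply \eqref{pent}, substitute $x=y+w$, and apply \eqref{pent}
again. The left hand side becomes
\[
E(w)\,\pr vw\,T(-w,-v)=E(w)E(-w)\,\pr vw\,a(v+w)\,E(-v)\,E(v+w).
\]
Since $E(w)E(-w)=\ov{a(w)}$ and $\pr vw\,a(v+w)=a(v)a(w)$, this is $E^*(v)E(v+w)$.

Suppose $w=0$. By \eqref{refl} and \eqref{pent}, we have $T(y,0)=e+N\delta_y$. So
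the left hand side is $1+Ne\,\delta_v=E^*(v)E(v)$. This proves the claim.

Taking $w=-v$ gives $\hat E(v)F(0)=e\,E^*(v)$ for all $v$. Hence $F(0)\ne0$ and
$\hat E=cE^*$ with $c=e/F(0)$. Now \eqref{sums} follows from $\hat E(0)=ce$ and
Lemma \ref{cube}.
\end{proof}

\subsection{Galois conjugates}

For $\sigma\in\Aut(\C)$, we write $\sigma(N)=\kappa N$ with $\kappa=\pm1$ and put
$E^\sigma:=\kappa\cdot(\sigma\circ E)$.

\begin{lemma}\label{galois}
The function $E^\sigma$ is a finite quantum dilogarithm for the Gaussian
$\sigma\circ a$, and its ratios \eqref{u} are the numbers $\sigma(u(x))$. It is
positive if and only if $\sigma(e^2)>1$. Every $E$ has a positive conjugate.
\end{lemma}

\begin{proof}
The values of $a$ are roots of unity, so $\sigma\circ a$ is a Gaussian. We apply
$\sigma$ to \eqref{refl} and \eqref{pent} and express the result through
$E^\sigma$. The first equation keeps its form, and both sides of the second are
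multiplied by $\kappa$. Further, $E^\sigma(0)^2=\sigma(e^2)$. Finally, $e^2$ is
conjugate to $e^{-2}$ over $\Q$, and one of these two numbers is greater than $1$.
\end{proof}

\section{Near--group categories}\label{Near}

A \emph{near--group category of type $G+n$} is a fusion category over $\C$ whose
simple objects are the elements of $G$ and one more object $\rho$. The invertible
objects multiply as in $G$, and
\[
g\otimes\rho\cong\rho\cong\rho\otimes g,\qquad
\rho\otimes\rho\cong\rho^{\oplus n}\oplus\bigoplus_{g\in G}g .
\]
A fusion category is \emph{defined over} a field $L\subset\C$ if the spaces
$\Hom(X,Y\otimes Z)$, with $X,Y,Z$ simple, have bases in which all entries of the
associator lie in $L$.

Put $V:=\Hom(\rho,\rho\otimes\rho)$. For $g\in G$, choose an isomorphism
$\phi:g\otimes\rho\to\rho$. Suppressing the associator, we define
\[
\alpha_g:V\to V,\qquad
\alpha_g(S):=(\phi\otimes1)\circ(1_g\otimes S)\circ\phi^{-1}.
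\]
This does not depend on $\phi$. Given a basis $(S_h)$ of $V$, we denote by
$(S_h^\vee)$ the basis of $\Hom(\rho\otimes\rho,\rho)$ with
$S_h^\vee\circ S_k=\delta_{h-k}$.

\begin{theorem}[Izumi, Evans--Gannon]\label{izumi}
Let $\cC$ be a unitary near--group category of type $G+n$, and put
$d:=(n+\sqrt{n^2+4n})/2$. There are a Gaussian $a$, a number $c$ with $|c|=1$ and
a function $b:G\to\C$ such that
\begin{gather}
b(0)=-1/d,\qquad |b(x)|^2=1/n\ \ (x\ne0),\qquad \ov b=b^*,\qquad \hat b=c\,\ov b,
\label{I1}\\
\sum_xb(x+y)\,b(x+z)\,\ov{b(x)}=\ov{\pr yz}\,b(y)\,b(z)-\frac c{dN}.\label{I2}
\end{gather}
Moreover, $V$ has a basis $(S_h)_{h\in G}$ with $\alpha_g(S_h)=\pr gh S_h$ and
\begin{equation}\label{I3}
S_{-h}^\vee\circ(S_{h+k}^\vee\otimes1)\circ(1\otimes S_g)\circ S_k
=a(h)\,b(g+h)\,\pr kg .
\end{equation}
\end{theorem}

\begin{proof}
See \cite[Section 5]{Iz1}, \cite[Corollary 5]{EG} and \cite[Section 9]{Iz2}.
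\end{proof}

\begin{lemma}\label{bridge}
In the situation of Theorem \ref{izumi}, $E:=Nb$ is a unitary finite quantum
dilogarithm. If $\cC$ is defined over a cyclotomic field, then the values of $E$
lie in a cyclotomic field.
\end{lemma}

\begin{proof}
We have $e=-N/d<0$, and $d^2=n+nd$ gives $e^2=1+Ne$. So \eqref{refl} and the
equality $|E(x)|=1$ for $x\neq0$ follow from \eqref{I1}. Multiplying \eqref{I2} by
$n$, we get
\[
\frac1N\sum_xE(x+y)E(x+z)E^*(x)=\ov{\pr yz}\,E(y)E(z)+ce .
\]
We take the Fourier transform in $z$, use $\hat E=cE^*$, and divide by $c$. This
gives
\[
E^*(w)\,T(y,w)=E(y)E^*(y+w)+Ne\,\delta_w .
\]
For $w\neq0$, multiplication by $E(w)$ yields \eqref{pent}. For $w=0$ and
$y\ne0$, the right hand side is $1+Ne=e^2$. Hence $T(y,0)=e$, which is again
\eqref{pent}.

Now assume that $\cC$ is defined over a cyclotomic field $L$. We enlarge $L$ so
that it contains $N$, $d$ and the values of $a$. The matrices of the $\alpha_g$
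are blocks of the associator or of its inverse, so they are defined over $L$.
Their common eigenspaces are the lines $\C S_h$, and their eigenvalues lie in $L$.
Hence there are $t_h\in\C^\times$ such that the vectors $t_hS_h$ are defined over
$L$. Writing \eqref{I3} in this basis, we see that
\[
\Phi(g,h,k):=\frac{t_g\,t_k}{t_{-h}\,t_{h+k}}\;a(h)\,b(g+h)\,\pr kg\ \in\ L .
\]
For $x\ne0$, the unknown factors cancel in the product
\[
\Phi(0,x,0)\,\Phi(x,0,0)\,\Phi(-x,0,0)=a(x)\,b(x)^2\,b(-x)=\frac{b(x)}n .
\]
Therefore all values of $E$ lie in $L$.
\end{proof}

\section{Reality and cyclotomic solutions}\label{Main}

The following two theorems are the main results of this paper.

\begin{theorem}\label{reality}
Every positive finite quantum dilogarithm is real.
\end{theorem}

\begin{theorem}\label{cyclotomic}
\leavevmode
\begin{itemize}
\item[(a)] A unitary finite quantum dilogarithm has its values in a cyclotomic
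field if and only if it is even.
\item[(b)] The group $G$ carries such a solution if and only if it is isomorphic
to $0$, $\Z/2$, $(\Z/2)^2$ or $\Z/5$.
\item[(c)] For every other $G$, no unitary near--group category of type $G+|G|$ is
defined over a cyclotomic field.
\end{itemize}
\end{theorem}

In the rest of this section, we deduce these theorems from two technical results.

\subsection{Proof of Theorem \ref{reality}}

For $g:G\to\C$, we write $(g*g)(y):=\sum_xg(x)g(y-x)$.

\begin{proposition}\label{rigid}
Let $g:G\to\C$ satisfy $g(-x)=\ov{g(x)}$ for all $x$, $|g(x)|=1$ for $x\neq0$, and
$g(0)\ge n+1$. Suppose that
\begin{equation}\label{conv}
(g*g)(y)=g(y)\cdot(g*g)(-y)\qquad\text{for all }y\ne0 .
\end{equation}
Then $g(x)=1$ for all $x\ne0$.
\end{proposition}

We prove this in Section \ref{Phase}.

Let $E$ be a positive finite quantum dilogarithm, and put
\[
g(x):=E(x)\,\ov{E(-x)} .
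\]
Clearly $g(-x)=\ov{g(x)}$. By \eqref{refl} we have $|g(x)|=1$ for $x\ne0$, and by
\eqref{large} we have $g(0)=e^2>n+1$. Note also that
$E^*(x)\ov{E^*(-x)}=g(-x)$.

Fix $y\ne0$. We compute the sum
\[
\Sigma:=\sum_wT(y,w)\,\ov{T(-y,-w)}
\]
in two ways. If we insert the definition of $T$ and use
$\sum_w\pr w{x+x'}=n\,\delta_{x+x'}$, we get
\[
\Sigma=\sum_xE(x+y)E^*(x)\,\ov{E(-x-y)E^*(-x)}=\sum_xg(x+y)\,g(-x)=(g*g)(y).
\]
Since $y\neq0$, the pentagon relation holds for all $w$, and it gives
\[
\Sigma=\sum_wg(y)\,g(w)\,g(-y-w)=g(y)\cdot(g*g)(-y).
\]
Thus $g$ satisfies \eqref{conv}. By Proposition \ref{rigid}, $g(-x)=1$ for
$x\ne0$. Using \eqref{refl}, we obtain
\[
\ov{E(x)}=\frac1{E(-x)}=a(x)E(x).
\]
For $x=0$, the equality $\ov{E(x)}=a(x)E(x)$ holds because $e$ is real.
\qed

\subsection{Fields of definition}

Let $\infty_+$ be the real place of $K=\Q(e^2)$ at which $e^2>1$.

\begin{corollary}\label{signature}
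Let $E$ be a finite quantum dilogarithm of either sign. Then the numbers $u(x)$
are algebraic, and every embedding of the field $K(u(x):x\ne0)$ into $\C$ which
lies over $\infty_+$ maps them to positive real numbers.
\end{corollary}

\begin{proof}
Let $\sigma\in\Aut(\C)$ satisfy $\sigma(e^2)>1$. By Lemma \ref{galois} and Theorem
\ref{reality}, $E^\sigma$ is real. Hence
\[
\sigma(u(x))=|E^\sigma(x)|^2>0 .
\]
If $u(x)$ were transcendental, we could choose such a $\sigma$ which maps it to a
non--real number. So $u(x)$ is algebraic. It remains to note that every embedding
of a number field into $\C$ extends to an automorphism of $\C$.
\end{proof}

\begin{remark}
The algebraicity of the solutions is not new; it is proved in \cite{RW}. Theorem
\ref{reality} gives another proof of it. The new statement in Corollary
\ref{signature} is the one about embeddings.
\end{remark}

\subsection{Proof of Theorem \ref{cyclotomic}}

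\begin{proposition}\label{even}
If $G$ carries an even finite quantum dilogarithm, then $G$ is isomorphic to $0$,
$\Z/2$, $(\Z/2)^2$ or $\Z/5$.
\end{proposition}

We prove this in Section \ref{Even}.

Let $E$ be unitary and $x\ne0$. Suppose that $E(x)$ lies in a cyclotomic field.
Then so does $u(x)=a(x)E(x)^2$, and $|u(x)|=1$. On a cyclotomic field, complex
conjugation commutes with all automorphisms. Hence all conjugates of $u(x)$ have
absolute value $1$. By Corollary \ref{signature}, one of them is a positive real
number. Therefore $u(x)=1$, that is, $E(x)=E(-x)$.

Conversely, if $E$ is even, then $E(x)^2=\ov{a(x)}$ is a root of unity for
$x\neq0$, and $e=(\sqrt n-\sqrt{n+4})/2$ lies in a cyclotomic field. This proves
(a).

Part (b) follows from (a), Proposition \ref{even} and Example \ref{examples}.
Part (c) follows from (b) and Lemma \ref{bridge}.
\qed

\medskip
It remains to prove Propositions \ref{rigid} and \ref{even}.

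\section{A maximum principle for phases}\label{Phase}

In this section, we prove Proposition \ref{rigid}. Put $\epsilon:=g(0)$. For
$x\ne0$, we write
\[
g(x)=\exp(2i\theta(x)),\qquad -\frac\pi2<\theta(x)\le\frac\pi2 .
\]
Assume that $\theta$ is not identically zero, and let
$\vartheta:=\max|\theta(x)|>0$. Since $g(-x)=\ov{g(x)}$, there is a $y\ne0$ with
$\theta(y)=\vartheta$.

We have $(g*g)(-y)=\ov{(g*g)(y)}$. So \eqref{conv} says that
$\exp(-i\vartheta)\,(g*g)(y)$ is real. We separate the terms $x=0$ and $x=y$ of
the convolution and take the imaginary part. This gives
\begin{equation}\label{sine}
2\epsilon\sin\vartheta=\sum_{x\ne0,y}\sin v_x,\qquad\text{where }\
v_x:=\vartheta-2\theta(x)-2\theta(y-x).
\end{equation}
The right hand side is at most $n-2<\epsilon$. Hence $\sin\vartheta<1/2$, and
\[
0<\vartheta<\frac\pi6 .
\]
In particular, $\theta(-x)=-\theta(x)$ for all $x\ne0$, and
$\sum_{x\neq0}\theta(x)=0$. It follows that
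\[
\sum_{x\ne0,y}\theta(x)=\sum_{x\ne0,y}\theta(y-x)=-\vartheta .
\]
Therefore
\begin{equation}\label{mean}
-3\vartheta\le v_x\le5\vartheta\qquad\text{and}\qquad
\sum_{x\ne0,y}v_x=(n+2)\,\vartheta .
\end{equation}

For $v\ge-\pi/2$ we have $\sin v\le\max(v,v/2)$. The function $\max(v,v/2)$ is
convex, so on the interval $[-3\vartheta,5\vartheta]$ it lies below its chord.
Since $3\vartheta<\pi/2$, we get
\[
\sin v\le\frac{13v+15\vartheta}{16}\qquad\text{for }-3\vartheta\le v\le5\vartheta .
\]
Together with \eqref{sine} and \eqref{mean}, this yields
\[
2\epsilon\sin\vartheta\le\frac{13(n+2)+15(n-2)}{16}\,\vartheta
=\frac{7n-1}4\,\vartheta .
\]
On the other hand, $\sin\vartheta\ge3\vartheta/\pi$ on $[0,\pi/6]$ by concavity.
Hence
\[
2\epsilon\sin\vartheta\ge\frac6\pi\,(n+1)\,\vartheta>\frac74\,(n+1)\,\vartheta .
\]
This contradiction shows that $\theta=0$.
\qed

\section{Even solutions}\label{Even}

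In this section, we prove Proposition \ref{even}. We first show that on a large
group a positive solution is far from having absolute value $1$. Then we treat
two small groups separately.

\subsection{A lower bound}

\begin{lemma}\label{lower}
Let $E$ be a positive finite quantum dilogarithm, and suppose $n\ge2$. Put
$m:=\max(N+2,\,9/2)$. Then
\[
s:=\sum_{x\neq0}|E(x)|^2\ \ge\ \frac{2e^2\,(N-1)}m .
\]
If $n\ge6$, then $s>n-1$.
\end{lemma}

\begin{proof}
By Theorem \ref{reality}, we have $E(x)=|E(x)|\,\zeta_x$ with
$\zeta_x^2=\ov{a(x)}$. Let $c$ be as in Lemma \ref{fourier}, and choose $\omega$
with $|\omega|=1$ and $\omega(Nc-1)=|Nc-1|$. By \eqref{sums},
\[
e\,|Nc-1|=\sum_{x\ne0}|E(x)|\,\Rea(\omega\zeta_x).
\]
Further, $2(\Rea\,\omega\zeta_x)^2=1+\Rea(\omega^2\,\ov{a(x)})$. So the
Cauchy--Schwarz inequality and the last formula of \eqref{sums} give
\begin{equation}\label{CS}
2e^2\,|Nc-1|^2\le s\,\bigl(n-1+|Nc^3-1|\bigr).
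\end{equation}
Put $t:=N|c-1|^2$, so that $|Nc-1|^2=(N-1)^2+t$. Since $|c^3-1|\le3|c-1|$, we have
\[
|Nc^3-1|\le\sqrt{(N-1)^2+9t}\le N-1+\frac{9t}{2(N-1)} .
\]
Therefore
\[
n-1+|Nc^3-1|\le\frac{(N+2)(N-1)^2+\frac92\,t}{N-1}\le\frac m{N-1}\,|Nc-1|^2 .
\]
As $Nc\neq1$, the first claim now follows from \eqref{CS}.

For the second claim, it suffices to show that $2e^2>m(N+1)$. For $n\ge6$,
Inequality \eqref{large} gives $e^{-2}<1/7$, hence
\[
2e^2=2n+4-2e^{-2}>2N^2+\frac{26}7 .
\]
The two differences
\begin{align*}
2N^2+\tfrac{26}7-(N+2)(N+1)&=N^2-3N+\tfrac{12}7,\\
2N^2+\tfrac{26}7-\tfrac92\,(N+1)&=2N^2-\tfrac92\,N-\tfrac{11}{14}
\end{align*}
are positive at $N=\sqrt6$ and increasing for $N\ge\sqrt6$.
\end{proof}

\begin{remark}
For $n=5$ the lower bound equals $4=n-1$. It is attained by the positive
conjugates of the solution in Example \ref{examples}. For large $n$ it is
asymptotic to $2n$.
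\end{remark}

\subsection{Proof of Proposition \ref{even}}

Let $E$ be even. By Lemma \ref{galois}, we can replace $E$ by a conjugate and
assume that it is positive. Equation \eqref{u} gives $E(x)^2=\ov{a(x)}$ for
$x\ne0$. Hence $\sum_{x\ne0}|E(x)|^2=n-1$, and Lemma \ref{lower} shows that
$n\le5$. It remains to exclude $\Z/3$ and $\Z/4$. We write $\zeta_k$ for a
primitive $k$th root of unity.

Suppose $G=\Z/3$. Then $a(1)=a(2)=\pr11$ is a primitive third root of unity. Hence
$E(1)=E(2)=\pm a(1)$ and $c^3=\gamma=\pm i$. By \eqref{sums},
\[
e=\frac{2E(1)}{\sqrt3\,c-1}\in\Q(\zeta_{12}).
\]
But $\Q(e^2)=\Q(\sqrt{21})$ is not contained in $\Q(\zeta_{12})$.

Suppose $G=\Z/4$. Then $a(1)^2=\pr1{-1}=\pm i$. So $a(1)=a(3)$ is a primitive
eighth root of unity, and $a(2)=a(1)^4=-1$. Hence $c^3=\gamma=\ov{a(1)}$,
$E(2)=\pm i$ and $e=1+\sqrt2$. By \eqref{sums},
\[
2E(1)=e\,(2c-1)-E(2)\in\Q(\zeta_{24}).
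\]
But $E(1)$ is a primitive sixteenth root of unity, which does not lie in
$\Q(\zeta_{24})$.
\qed

\begin{remark}
Proposition \ref{even} does not assume unitarity. On an elementary abelian
$2$--group every function is even, so such a group has order at most $4$ if it
carries a solution. This agrees with Schopieray's theorem \cite{Sch}.
\end{remark}

\begin{thebibliography}{ENO}

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik,
\emph{On fusion categories}, Ann. of Math. \textbf{162} (2005), 581--642.

\bibitem[EG]{EG} D.~E.~Evans, T.~Gannon,
\emph{Near--group fusion categories and their doubles},
Adv. Math. \textbf{255} (2014), 586--640.

\bibitem[Iz1]{Iz1} M.~Izumi,
\emph{The structure of sectors associated with Longo--Rehren inclusions II.
Examples}, Rev. Math. Phys. \textbf{13} (2001), 603--674.

\bibitem[Iz2]{Iz2} M.~Izumi,
\emph{A Cuntz algebra approach to the classification of near--group categories},
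Proc. Centre Math. Appl. Austral. Nat. Univ. \textbf{46} (2017), 222--343.

\bibitem[MS]{MS} S.~Morrison, N.~Snyder,
\emph{Non--cyclotomic fusion categories},
Trans. Amer. Math. Soc. \textbf{364} (2012), 4713--4733.

\bibitem[RW]{RW} D.~Radchenko, C.~Wheeler,
\emph{Real quadratic fields and finite quantum dilogarithms I},
arXiv:2609.21892 (2026).

\bibitem[Sch]{Sch} A.~Schopieray,
\emph{Categorification of integral group rings extended by one dimension},
J. London Math. Soc. \textbf{108} (2023).

\end{thebibliography}

\end{document}
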